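\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\trop}{\mathrm{trop}}

\title{\textbf{Degrees of Multi-parameter Distortion Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove an exact degree formula for distortions of an arbitrary projective
variety, by arbitrary monomials in any number of parameters. The Chow polytope,
which governs the case of one parameter, is replaced by a sequence of piecewise
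polynomial functions. We derive a sharp upper bound and characterize equality.
The degrees with $r$ parameters determine those with more parameters precisely
when $r$ reaches the dimension or the codimension. Closed formulas are given for
two-view camera models with radial distortion of every order.
\end{abstract}

\section{Introduction}

Distortion varieties were introduced by Kileel, Kukelova, Pajdla and Sturmfels
\cite{KKPS} in order to count and compute the solutions of minimal problems in
computer vision. One starts with a variety $X\subset\PP^n$ and finite sets
$u_0,\ldots,u_n\subset\ZZ^r$. Replacing the coordinate $x_i$ by all products
$x_i\lambda^a$ with $a\in u_i$, where $\lambda=(\lambda_1,\ldots,\lambda_r)$,
produces a variety $X_{[u]}$ in a larger space $\PP^N$.

Suppose that $r=1$ and $u_i=\{0,1,\ldots,w_i\}$. By \cite[Theorem 3.2]{KKPS}, the
degree of $X_{[u]}$ is then the value at $w$ of the support function of the Chow
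polytope of $X$. For $r\geq 2$, that article gives upper bounds, computes some
instances by elimination, and translates each instance into a tropical
intersection problem in $\RR^N$. We extend its exact formula to all $X$, all $r$
and all $u$:
\[
\delta\cdot\deg(X_{[u]})\;=\;\MV\bigl(\Psi^X_r(h_0,\ldots,h_n)\bigr).
\]
Here $\delta$ is the degree of the parametrization, and $h_i$ is the support
function of $u_i$. The piecewise polynomial $\Psi^X_r$ is read off from the
initial monomial ideals of $X$, and $\MV$ is the explicit linear functional that
takes a product of support functions to a mixed volume.

\begin{example}\label{ex:intro}\rm
Let $E\subset\PP^8$ be the variety of essential matrices. Suppose that the two
cameras have radial distortion polynomials with $p$ and $q$ unknown coefficients.
Our formula gives
\[
\deg(E_{[u]})\;=\;6\binom{p+q+4}{p+2}-2pq-8(p+q)-26 .
\]
For $(p,q)=(1,0),(1,1),(2,2)$ we recover the numbers $26$, $76$ and $354$, which
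were found by computer in \cite{KKPS}. For $(3,3)$ the degree is $1420$.
\hfill$\diamondsuit$
\end{example}

Section \ref{sec2} defines the ingredients. Section \ref{sec3} proves the formula
(Theorem \ref{thm:main}), together with a sharp upper bound and a criterion for
equality (Theorem \ref{thm:bound}). Section \ref{sec4} shows that the new
invariants cannot be avoided. By Theorem \ref{thm:threshold}, each $\Psi^X_r$
carries new information until $r=\min(\dim X,\operatorname{codim}X)$, at which
point it determines the tropical variety of $X$. In particular, the Chow polytope
suffices for curves and hypersurfaces, and in no dimension in between. Section
\ref{sec5} treats the two-view models of \cite{KKPS}. We do not address the
defining equations of $X_{[u]}$.

Some special cases are covered by earlier work. For a point $X$ the formula is
Kushnirenko's theorem \cite{Kou}. Philippon and Sombra \cite{PS} count solutions
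on the product of a curve with a torus. For a linear space $X$, our count is a
Segre number of a toric vector bundle whose Chern roots were found by Kaveh,
Khovanskii and Spink \cite{KKS}. Our proof combines flat families over toric
varieties, of the kind studied in \cite{BMN,KM}, with Brion's calculus of
piecewise polynomials \cite{Bri,KP1}.

\section{Distortions and Chow Functions}\label{sec2}

We first specify the number to be computed. We then define the two ingredients of
the formula. Throughout, $X\subset\PP^n$ is an irreducible complex variety of
dimension $d$ and codimension $c$, with prime ideal
$I\subset S=\CC[x_0,\ldots,x_n]$.

\subsection{Counting solutions}

Let $u=(u_0,\ldots,u_n)$ be a list of nonempty finite subsets of $\ZZ^r$, where
$r\geq1$. Put $T=(\CC^*)^r$ and $N=\sum_i|u_i|-1$. The {\em distortion variety}
$X_{[u]}$ is the closure of the image of $X\times T$ under the morphism
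\[
\phi:\PP^n\times T\to\PP^N,\qquad
(x,\lambda)\mapsto\bigl(x_i\lambda^a\,:\,0\le i\le n,\ a\in u_i\bigr).
\]
Let $D(X,u)$ be the number of points of $X\times T$ at which $d+r$ general linear
forms on $\PP^N$ vanish. Thus
\[
D(X,u)\;=\;\delta\cdot\deg(X_{[u]}),
\]
where $\delta$ is the degree of $X\times T\to X_{[u]}$, taken to be $0$ if the
fibers have positive dimension. We have $\delta=1$ whenever the differences
$a-a'$, with $a,a'\in u_i$ and $x_i\notin I$, generate $\ZZ^r$. Indeed, we can then
recover $\lambda$, and hence $x$, from $\phi(x,\lambda)$. This covers the camera
models.

We write $P_i={\rm conv}(u_i)$ and $h_i(\eta)=\max_{a\in u_i}a\cdot\eta$. These
support functions form a piecewise linear map
$h=(h_0,\ldots,h_n):\RR^r\to\RR^{n+1}$.

\subsection{Chow functions}

As in \cite{KKPS}, the ideal ${\rm in}_{-w}(I)$ is formed by taking terms of
{\em smallest} $w$-weight. For an initial monomial ideal $M$ of $I$, let
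$\mathcal G_M$ be the closure of $\{w:{\rm in}_{-w}(I)=M\}$. These Gr\"obner cones
cover $\RR^{n+1}$, and each contains the line through ${\bf 1}=(1,\ldots,1)$.
Monomials outside $M$ are called {\em standard}. The division algorithm shows:
\begin{equation}\label{eq:nf}
\text{if $x^\nu$ occurs in the normal form of $x^\kappa$, then
$\nu\cdot w\geq\kappa\cdot w$ for all $w\in\mathcal G_M$.}
\end{equation}

For $\sigma\subset\{0,\ldots,n\}$ of size $d+1$, let $\mu_\sigma(M)$ be the
multiplicity of $M$ along the coordinate subspace
$L_\sigma={\rm span}(e_i:i\in\sigma)$. Let $H_k$ be the complete homogeneous
symmetric polynomial of degree $k$. We define
\begin{equation}\label{eq:psi}
\Psi_{k,M}(w)\;=\;\sum_\sigma\mu_\sigma(M)\,H_k(w_i:i\in\sigma)
\;=\;\sum_{|\alpha|=k}\deg_d\bigl(M:\langle x^\alpha\rangle^\infty\bigr)\,w^\alpha .
\end{equation}
Here $\deg_d$ is the degree of the $d$-dimensional part, so the coefficient of
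$w^\alpha$ is the sum of $\mu_\sigma(M)$ over all $\sigma$ that contain the support
of $\alpha$. The $k$th {\em Chow function} of $X$ is
\[
\Psi^X_k(w)\;=\;\Psi_{k,M}(w)\qquad\text{for } w\in\mathcal G_M .
\]
By \cite{KSZ}, the $\mu_\sigma(M)$ are the exponents in the vertex monomials of the
Chow form of $X$, and $\Psi_1^X$ is the support function of the Chow polytope. Also,
$\Psi_0^X=\deg(X)$.

\begin{lemma}\label{lem:psi}
{\rm (a)} As $m\to\infty$ we have, coefficientwise in $w$,
\[
\frac1{k!}\sum_{|\nu|=m,\ x^\nu\notin M}(\nu\cdot w)^k
\;=\;\Psi_{k,M}(w)\,\frac{m^{d+k}}{(d+k)!}+O(m^{d+k-1}).
\]
{\rm (b)} The function $\Psi_k^X$ is well defined and continuous. For
$w\in\RR_{\geq0}^{n+1}$ it equals $\max_M\Psi_{k,M}(w)$.

\noindent
{\rm (c)} For $k\geq1$, the derivative of $\Psi^X_k$ in the direction ${\bf 1}$ is
$(d+k)\Psi^X_{k-1}$.
\end{lemma}

\begin{proof}
(a) A Stanley decomposition partitions the standard exponents into finitely many
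sets $\nu^0+\NN^\sigma$ with $|\sigma|\le d+1$. Each $\sigma$ of size $d+1$ occurs
$\mu_\sigma(M)$ times. The coefficient of $w^\alpha$ on the left is
$\sum\nu^\alpha/\alpha!$. For $\alpha\in\NN^\sigma$ with $|\alpha|=k$ we have
\[
\sum_{\nu\in\NN^\sigma,\ |\nu|=m}\ \prod_{i\in\sigma}\binom{\nu_i}{\alpha_i}
\;=\;\binom{m+|\sigma|-1}{k+|\sigma|-1}.
\]
So, up to $O(m^{d+k-1})$, the set $\nu^0+\NN^\sigma$ contributes $m^{d+k}/(d+k)!$ if
$|\sigma|=d+1$ and $\sigma$ contains the support of $\alpha$. Otherwise it
contributes $0$.

(b) Let $w\in\mathcal G_M$ and $t\in\RR$. By (\ref{eq:nf}), the number of standard
monomials of degree $m$ and weight at least $t$ is the dimension of the span in
$(S/I)_m$ of all monomials of weight at least $t$. This number is the same for all
$M$ with $w\in\mathcal G_M$. No monomial basis of $(S/I)_m$ has more elements of
weight at least $t$. Both assertions now follow from (a).

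(c) In $d+1$ variables we have $\sum_i\partial H_k/\partial w_i=(d+k)H_{k-1}$.
\end{proof}

For $k=1$, part (a) is Mumford's description of Chow weights \cite{Mum}. For fixed
$w$, the numbers $\Psi^X_k(w)$ are normalized moments of the
Duistermaat--Heckman measure of the degeneration given by $w$; see \cite{BHJ}.
What matters for us is their dependence on $w$.

\subsection{Mixed volumes of piecewise polynomials}

Let $\Sigma$ be a complete unimodular fan in $\RR^r$. For a maximal cone $C$, let
$\xi_{C,1},\ldots,\xi_{C,r}$ be the linear forms dual to its primitive ray
generators. Let $f:\RR^r\to\RR$ be a continuous function that agrees on each $C$
with a form $f_C$ of degree $r$. We set
\begin{equation}\label{eq:MV}
\MV(f)\;=\;\sum_C\frac{f_C}{\xi_{C,1}\cdots\xi_{C,r}} .
\end{equation}
We use the following facts from \cite{Bri} and \cite[\S\S1, 2, 5]{KP1}; see also
\cite{Est}. The rational function (\ref{eq:MV}) is a constant, and it does not
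depend on $\Sigma$. Piecewise polynomials on $\Sigma$ are the equivariant
cohomology classes of its toric variety, and $\MV(f)$ is the degree of the class
$f$. If $f$ is the product of the support functions of $r$ lattice polytopes, then
$\MV(f)$ is their mixed volume, normalized so that $r$ copies of $P$ give
$r!\,{\rm vol}(P)$.

\section{Degrees and Bounds}\label{sec3}

Here is our main result. It makes no assumption on the position of $X$, on its
singularities, or on the sets $u_i$.

\begin{theorem}\label{thm:main}
For every irreducible variety $X\subset\PP^n$ and all nonempty finite sets
$u_0,\ldots,u_n\subset\ZZ^r$, we have
\[
D(X,u)\;=\;\MV\bigl(\Psi_r^X\circ h\bigr).
\]
Explicitly, let $\Sigma$ be a complete unimodular fan such that, on each maximal
cone $C$, the map $h$ agrees with a linear map $h_C$ and takes values in a single
cone $\mathcal G_{M_C}$. Then
\begin{equation}\label{eq:explicit}
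\delta\cdot\deg(X_{[u]})\;=\;\sum_C\ \sum_{|\alpha|=r}
\deg_d\bigl(M_C:\langle x^\alpha\rangle^\infty\bigr)\,
\frac{h_{C,0}^{\alpha_0}\cdots h_{C,n}^{\alpha_n}}{\xi_{C,1}\cdots\xi_{C,r}} .
\end{equation}
\end{theorem}

\begin{proof}
Such a fan exists because $h$ and the Gr\"obner cones are rational. After refining,
we may assume that $\Sigma$ is projective. Write $h_{C,i}(\eta)=a_i^C\cdot\eta$ with
$a_i^C\in u_i$. Let $Y\supset T$ be the smooth projective toric variety of $\Sigma$.
We use outer normals, so $\lambda^a$ is regular on the chart $U_C$ if and only if
$a\cdot\eta\le0$ for all $\eta\in C$.

We begin by compactifying $X\times T$. Let $\mathcal A=\bigoplus_m\mathcal A_m$ be
the graded $\mathcal O_Y$-subalgebra of the constant sheaf
$(S/I)\otimes\CC(\lambda)$ generated by the elements $x_i\lambda^a$ with
$a\in u_i$. On $U_C$ it is generated by $y_i=x_i\lambda^{a_i^C}$ for
$i=0,\ldots,n$, since $\lambda^{a-a_i^C}$ is regular there for $a\in u_i$. The
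scheme $\mathcal X={\rm Proj}_Y(\mathcal A)$ is an irreducible projective variety
of dimension $d+r$, and its part over $T$ is $X\times T$. The sections
$x_i\lambda^a$ generate $\mathcal O_{\mathcal X}(1)$, so they extend $\phi$ to a
morphism $\mathcal X\to\PP^N$. Hence $D(X,u)$ is the top self-intersection number
of $\mathcal O_{\mathcal X}(1)$. For $m\gg0$, the direct image of
$\mathcal O_{\mathcal X}(m)$ on $Y$ is $\mathcal A_m$ and the higher direct images
vanish. Therefore
\begin{equation}\label{eq:chi}
\chi(Y,\mathcal A_m)\;=\;\chi(\mathcal X,\mathcal O_{\mathcal X}(m))
\;=\;D(X,u)\,\frac{m^{d+r}}{(d+r)!}+O(m^{d+r-1}).
\end{equation}

We claim that $\mathcal A_m(U_C)$ is a free $\mathcal O(U_C)$-module, with basis the
monomials $y^\nu$ such that $|\nu|=m$ and $x^\nu\notin M_C$. These are linearly
independent over $\CC(\lambda)$. To see that they generate, take any monomial
$x^\kappa$ of degree $m$, with normal form $\sum_\nu\gamma_\nu x^\nu$. Then
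\[
y^\kappa\;=\;\sum_\nu\gamma_\nu\,\lambda^{\sum_i(\kappa_i-\nu_i)a_i^C}\,y^\nu .
\]
The exponent of $\lambda$ pairs with $\eta\in C$ to give $(\kappa-\nu)\cdot h(\eta)$.
This is at most $0$ by (\ref{eq:nf}), since $h(\eta)\in\mathcal G_{M_C}$. So all
coefficients are regular on $U_C$, and the claim holds.

Thus $\mathcal A_m$ is a $T$-equivariant vector bundle, and the $y^\nu$ form a frame
of eigensections on $U_C$. Its equivariant Chern roots at the fixed point of $U_C$
are the linear forms $\nu\cdot h_C$. With the same sign convention, those of the
tangent bundle are the $\xi_{C,j}$. The class ${\rm ch}_k(\mathcal A_m)$ is
therefore represented by the piecewise polynomial $f_{k,m}$ whose piece on $C$ is
\[
\frac1{k!}\sum_{|\nu|=m,\ x^\nu\notin M_C}(\nu\cdot h_C)^k .
\]
By Lemma \ref{lem:psi}(a), we have
$f_{k,m}=\frac{m^{d+k}}{(d+k)!}\,\Psi_k^X\circ h+O(m^{d+k-1})$ in the
finite-dimensional space of piecewise polynomials of degree $k$ on $\Sigma$. The
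Hirzebruch--Riemann--Roch theorem on $Y$ gives
\[
\chi(Y,\mathcal A_m)\;=\;\sum_{k=0}^r\int_Y{\rm ch}_k(\mathcal A_m)\,{\rm td}_{r-k}(Y)
\;=\;\MV(\Psi_r^X\circ h)\,\frac{m^{d+r}}{(d+r)!}+O(m^{d+r-1}).
\]
Comparison with (\ref{eq:chi}) proves the first formula. The second follows from
(\ref{eq:psi}) and (\ref{eq:MV}).
\end{proof}

Formula (\ref{eq:explicit}) involves only a fan in $\RR^r$ and initial ideals of $X$
in its original space $\PP^n$. The denominators can be traded for volumes, as
follows.

\begin{corollary}\label{cor:volumes}
{\rm (a)} Suppose that $P_i=w_iP$, where $w\in\NN^{n+1}$ and $P$ is a lattice
polytope containing $0$. Then
\[
D(X,u)\;=\;r!\,{\rm vol}(P)\cdot\Psi^X_r(w)\;=\;r!\,{\rm vol}(P)\cdot\max_M\Psi_{r,M}(w).
\]
{\rm (b)} If $h(\RR^r)\subset\mathcal G_M$, then $D(X,u)$ is a nonnegative
combination of mixed volumes:
\[
D(X,u)\;=\;\sum_{|\alpha|=r}\deg_d\bigl(M:\langle x^\alpha\rangle^\infty\bigr)\cdot
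\MV(h_0^{\alpha_0}\cdots h_n^{\alpha_n}).
\]
{\rm (c)} There are finitely many lattice polytopes $K_j\subset\RR^{n+1}_{\ge0}$ and
rational numbers $\gamma_j$, depending only on $X$ and $r$, such that for all $u$,
\[
D(X,u)\;=\;\sum_j\gamma_j\cdot{\rm vol}\Bigl({\rm conv}\bigcup_{\nu\in K_j}
(\nu_0P_0+\cdots+\nu_nP_n)\Bigr).
\]
\end{corollary}

\begin{proof}
In (a) we have $h=h_P\cdot w$, where $h_P\geq0$ is the support function of $P$.
Hence $\Psi_r^X\circ h=\Psi_r^X(w)\,h_P^r$, and Lemma \ref{lem:psi}(b) gives the
maximum. Part (b) follows from (\ref{eq:psi}).

For (c), refine the Gr\"obner fan to a projective unimodular fan. Its ring of
rational piecewise polynomials is generated by piecewise linear functions
\cite{Bri}. These are spanned by support functions of lattice polytopes in
$\RR^{n+1}_{\geq0}$. By polarization, $\Psi_r^X$ is a rational combination of $r$th
powers of such support functions $h_{K_j}$. Finally, $h_{K_j}\circ h$ is the support
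function of the polytope displayed in (c).
\end{proof}

The case $r=1$ and $P=[0,1]$ of part (a) is \cite[Theorem 3.2]{KKPS}, including its
saturation formula. In general several initial ideals contribute at once.

\begin{example}\rm
Let $X$ be a hypersurface of degree $e$, and let $\psi(w)$ be the smallest
$w$-weight of a term in its equation. Then
$\Psi_r^X=e\,H_r(w)-\psi(w)\,H_{r-1}(w)$, where $H_k(w)$ involves all $n+1$
variables.

Take the conic $x_0^2+x_1^2=x_2^2$ with $u_0=\{(0,0),(0,1)\}$,
$u_1=\{(0,0),(1,0)\}$ and $u_2=\{(1,1),(2,2)\}$. Here $\MV(H_2\circ h)=3$ and
$\psi=2\min(w_0,w_1,w_2)$. The function $H_1\circ h$ is the support function of a
hexagon with primitive edges. So $\MV((\psi H_1)\circ h)$ is the sum of the values of
$\psi\circ h$ at the normals $\pm(1,0),\pm(0,1),\pm(1,-1)$. This sum is $-4$. We get
$\deg(X_{[u]})=6+4=10$, in agreement with \cite[Example 4.1]{KKPS}.
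\hfill$\diamondsuit$
\end{example}

We next extend \cite[Proposition 3.1 and Corollary 3.3]{KKPS}. Let
$h_{(0)}\geq\cdots\geq h_{(n)}$ be the pointwise decreasing rearrangement of
$h_0,\ldots,h_n$, and put
\[
B_d(u)\;=\;\MV\bigl(H_r(h_{(0)},\ldots,h_{(d)})\bigr).
\]
For $\eta\in\ZZ^r\setminus\{0\}$, let $\phi_\eta$ be obtained from $\phi$ by setting
to zero each coordinate $x_i\lambda^a$ with $a\cdot\eta<h_i(\eta)$. For $b\in\ZZ$, let
$J_{\eta,b}\subset\PP^n$ be the set of points represented by a vector $y\neq0$ for
which there is a vector $x\neq0$ in the affine cone over $X$ with
\begin{equation}\label{eq:J}
x_i=0\ \text{ if }h_i(\eta)>b,\qquad x_i=y_i\ \text{ if }h_i(\eta)=b,\qquad
y_i=0\ \text{ if }h_i(\eta)<b.
\end{equation}
Only finitely many distinct pairs $(\phi_\eta,J_{\eta,b})$ occur.

\begin{theorem}\label{thm:bound}
We have $D(X,u)\le\deg(X)\cdot B_d(u)$, with equality after a general linear change
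of coordinates. If $B_d(u)>0$, then equality holds for $X$ if and only if every set
$\phi_\eta(J_{\eta,b}\times T)$ has dimension less than $d+r$.
\end{theorem}

\begin{proof}
For general $g\in{\rm GL}_{n+1}$, the variety $gX$ misses all coordinate subspaces of
codimension $d+1$. Let $w$ be generic, and let $\sigma$ index its $d+1$ largest
entries. On $gX$, each $x_j$ with $j\notin\sigma$ satisfies a monic homogeneous
equation over $\CC[x_i:i\in\sigma]$. The term of smallest weight in that equation is
a power of $x_j$. So the initial ideal is supported on $L_\sigma$, with multiplicity
$\deg(X)$. Theorem \ref{thm:main} gives $D(gX,u)=\deg(X)B_d(u)$.

Let $\Gamma$ be the closure of the graph of $\phi$ in
$\PP^n\times(\PP^1)^r\times\PP^N$, and let $\partial\Gamma$ be the complement of the
graph. Let $W\subset\PP^N$ be the image of the part of $\partial\Gamma$ that lies
over $X$. We claim that the closed set $W$ is the union of the sets
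$\phi_\eta(J_{\eta,b}\times T)$.

Since $\Gamma$ is the closure of a torus orbit, each of its points is the limit as
$t\to\infty$ of a curve $\bigl((t^{v_i}z_i)_i,\,t^\eta\lambda\bigr)$. Here
$z_i\neq0$, $\lambda\in T$, and $v,\eta$ are integer vectors with $\max_iv_i=0$. The
limit is in $\partial\Gamma$ if and only if $\eta\ne0$. Put
$b=\max_i(v_i+h_i(\eta))$. Let $x$ keep the entries $z_i$ with $v_i=0$, let $y$ keep
those with $v_i+h_i(\eta)=b$, and set all other entries to zero. Then (\ref{eq:J})
holds, and the limit projects to $x\in\PP^n$ and to $\phi_\eta(y,\lambda)\in\PP^N$.
Conversely, given nonzero $x,y$ satisfying (\ref{eq:J}), take the curve in $\PP^n$
with coordinates $x_i$ for $h_i(\eta)\le b$ and $t^{b-h_i(\eta)}y_i$ for
$h_i(\eta)>b$. Paired with $t^\eta\lambda$, it has a limit with these two
projections. This proves the claim.

Now let $\mathcal I$ be the set of triples $(g,\ell,\gamma)$, where
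$g\in{\rm GL}_{n+1}$, $\ell$ is a list of $d+r$ linear forms on $\PP^N$, and
$\gamma\in\Gamma$ projects into both $gX$ and $V(\ell)$. This is a bundle over
$\Gamma$ with irreducible fibers. So $\mathcal I$ is irreducible, and it has the same
dimension as the space of pairs $(g,\ell)$. The projection $\pi$ to that space is
proper. A general fiber of $\pi$ avoids $\partial\Gamma$ for dimension reasons, so it
has $\deg(X)B_d(u)$ points.

Fix a general $\ell$. The fiber over $({\rm id},\ell)$ has $D(X,u)$ points outside
$\partial\Gamma$. By Bertini's theorem they are transverse intersections at smooth
points of $X\times T$, so $\pi$ is a local isomorphism there. They extend to disjoint
sheets over a small ball around $({\rm id},\ell)$. This proves the inequality.

Let $\mathcal R$ be the complement of these sheets in the preimage of the ball. It is
open in $\mathcal I$ and proper over the ball. If $\mathcal R$ misses the central
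fiber, then it misses all nearby fibers, and equality holds. Otherwise $\mathcal R$
is a nonempty open subset of the irreducible variety $\mathcal I$. If $B_d(u)>0$,
then $\pi$ is dominant, so $\mathcal R$ meets a general fiber and the inequality is
strict. Finally, $\mathcal R$ meets the central fiber if and only if $V(\ell)$ meets
$W$, that is, if and only if $\dim(W)\geq d+r$.
\end{proof}

\section{Distortion Degrees and Tropical Varieties}\label{sec4}

One might hope for a multi-parameter formula that uses only the Chow polytope. We
now determine exactly when such a formula exists, and how many Chow functions are
needed otherwise. In this section $d,c\geq1$, and our varieties meet the dense torus
of $\PP^n$. Two varieties $X,X'$ of dimension $d$ are called {\em $r$-equivalent} if
$D(X,u)=D(X',u)$ for all $u$ with $r$ parameters.

\begin{theorem}\label{thm:threshold}
{\rm (a)} Let $r\geq\min(d,c)$. Then $X$ and $X'$ are $r$-equivalent if and only if
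$\trop(X)=\trop(X')$ as weighted fans. In that case they are $k$-equivalent for all $k$.

\noindent
{\rm (b)} Let $1\le r<\min(d,c)$. Then there exist irreducible varieties $X,X'$ of
dimension $d$ in $\PP^{d+c}$ that are $r$-equivalent but not $(r+1)$-equivalent.
\end{theorem}

For generic $w$ we write $\mu^X_\sigma(w)=\mu_\sigma({\rm in}_{-w}(I))$, and we extend
this notation linearly to cycles. Put $\epsilon_\sigma=\mu^X_\sigma-\mu_\sigma^{X'}$.

\begin{lemma}\label{lem:design}
The varieties $X$ and $X'$ are $r$-equivalent if and only if $\Psi_r^X=\Psi_r^{X'}$.
This holds if and only if, for all generic $w$,
\begin{equation}\label{eq:design}
\sum_{\sigma\supseteq\tau}\epsilon_\sigma(w)=0\qquad\text{whenever }|\tau|\le r.
\end{equation}
\end{lemma}

\begin{proof}
Equal Chow functions give equal degrees, by Theorem \ref{thm:main}. Conversely, apply
Corollary \ref{cor:volumes}(a) with $P$ the standard simplex. By homogeneity and
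continuity, $r$-equivalence forces $\Psi_r^X=\Psi_r^{X'}$ on the positive orthant.
Both functions are polynomial along each line $w+\RR{\bf 1}$, so they agree
everywhere. By Lemma \ref{lem:psi}(c), this is equivalent to $\Psi_k^X=\Psi_k^{X'}$
for all $k\le r$. Comparing coefficients in (\ref{eq:psi}) gives (\ref{eq:design}).
\end{proof}

We regard $\trop(X)$ as a fan of dimension $d+1$ in $\RR^{n+1}$, with the minimum
convention. We need two known facts.

\smallskip\noindent
(T1) {\em Orthant shooting} \cite[Theorem 2.2]{DFS}, \cite[\S4]{Fink}. For generic
$w$, the number $\mu_\sigma^X(w)$ counts the points in which $\trop(X)$ meets
$w+\sum_{i\notin\sigma}\RR_{\geq0}e_i$. Each point is counted with the weight of its
cone times the lattice index of the intersection.

\smallskip\noindent
(T2) {\em Tropicalization and cycle classes} \cite[\S2]{KP2}, \cite[Chapter 6]{MS}.
Let $V$ be a pure $d$-dimensional subvariety of the torus of a smooth complete toric
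variety. Its closure meets all orbits properly if and only if $\trop(V)$ lies in the
$d$-skeleton of the fan. In that case the weight of each $d$-dimensional cone is the
intersection number of $\overline V$ with the corresponding orbit closure.

\begin{proof}[Proof of Theorem \ref{thm:threshold}{\rm (a)}]
We first show that (\ref{eq:design}) forces $\epsilon=0$. If $r\geq c$, this follows
by inclusion-exclusion:
\[
\epsilon_\sigma\;=\;\sum_{\tau\cap\sigma=\emptyset}(-1)^{|\tau|}
\sum_{\sigma'\supseteq\tau}\epsilon_{\sigma'}\;=\;0 .
\]

Suppose now that $r\geq d$. Let $E_k$ be the elementary symmetric polynomials in
$w_0,\ldots,w_n$. The identity
$\prod_{i\notin\sigma}(1+tw_i)=\prod_i(1+tw_i)\cdot\sum_k(-t)^kH_k(w_i:i\in\sigma)$ gives
\begin{equation}\label{eq:R}
\sum_\sigma\epsilon_\sigma(w)\prod_{i\notin\sigma}w_i
\;=\;\sum_{k=0}^c(-1)^kE_{c-k}\cdot(\Psi_k^X-\Psi_k^{X'}).
\end{equation}
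So this piecewise polynomial is continuous. Consider a wall $\{\ell=0\}$ in the
common refinement of the two Gr\"obner fans across which $\epsilon$ changes, and
write $\ell=\sum\ell_iw_i$. The polynomial (\ref{eq:R}) jumps by $\ell g$ for some
$g\neq0$. The jump is multilinear, so $\ell$ and $g$ have no variable in common.

Choose a monomial $w^\rho$ of $g$ and two distinct variables $w_i,w_j$ of $\ell$.
Let $\tau$ index the $d$ variables that do not divide $w^\rho w_iw_j$. Condition
(\ref{eq:design}) for $\tau$ holds on both sides of the wall. It says that the
coefficients in $\ell g$ of the monomials dividing $w^\rho w_iw_j$ add up to zero.
The only such monomials in $\ell g$ are $w^\rho w_i$ and $w^\rho w_j$, so
$\ell_i+\ell_j=0$. As this holds for all pairs, $\ell$ has at most two variables.
Since $\ell({\bf 1})=0$, it is a multiple of some $w_i-w_j$.

It follows that $\epsilon$ is constant on each chamber $w_{i_0}>\cdots>w_{i_n}$. In
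this chamber choose $w_{i_0}\gg\cdots\gg w_{i_n}>0$. This represents, for both
ideals, a reverse lexicographic order with smallest variable $x_{i_0}$. Both ideals
are prime and do not contain $x_{i_0}$, so no minimal generator of either initial
ideal involves $x_{i_0}$. Hence $\epsilon_\sigma=0$ if $i_0\notin\sigma$. If
$i_0\in\sigma$, then (\ref{eq:design}) for $\tau=\sigma\setminus\{i_0\}$ gives
$\epsilon_\sigma=0$ as well.

Thus $r$-equivalence means $\epsilon=0$, which implies $k$-equivalence for all $k$.
By (T1), equal tropical varieties give $\epsilon=0$. For the converse, choose a fan
structure on $\trop(X)\cup\trop(X')$ compatible with both, and fix a maximal cone.
Choose $\sigma$ so that ${\rm span}(e_i:i\notin\sigma)$ is complementary to the span
of the cone. Take a small generic box with edge directions $e_i$, $i\notin\sigma$,
that meets the fan in exactly one point, lying in that cone. By (T1), the alternating
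sum of $\epsilon_\sigma$ over the vertices of the box is a nonzero multiple of the
difference of the two weights. So $\epsilon=0$ implies that the weights agree.
\end{proof}

For part (b) we first solve (\ref{eq:design}) with a signed sum of linear spaces.
This step uses the triangularity of Derksen's invariant on Schubert matroids
\cite{DF} and the null designs of \cite{GJ}. We then pass to irreducible varieties
by linkage.

\begin{proof}[Proof of Theorem \ref{thm:threshold}{\rm (b)}]
For $\sigma=\{0=s_0<s_1<\cdots<s_d\}$, take a general $(d+1)\times(n+1)$ matrix whose
row $j$ is supported in the columns $s_j,\ldots,n$. Its row space is a $d$-plane that
meets the torus. Let $Z_\sigma$ be the sum of the $(n+1)!$ images of this plane under
permutations of the coordinates.

Fix $w_0>\cdots>w_n$. The initial ideal of a row space defines $L_\tau$, where
$\tau=\{t_0<\cdots<t_d\}$ is the lexicographically first column basis. For our matrix
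we get $\tau=\sigma$. Moreover, any $s_j+1$ columns $b_0<\cdots<b_{s_j}$ have rank at
least $j+1$, because the entries in positions $(i,b_{s_i})$ for $i\le j$ are general.
So every permuted copy has $t_j\le s_j$ for all $j$. The square matrix
$\bigl(\mu_\tau^{Z_\sigma}(w)\bigr)$, indexed by the sets containing $0$, is thus
triangular with positive diagonal, and no other $\tau$ occurs. Hence some integer
combination $Z$ of the $Z_\sigma$ satisfies
\[
\sum_\sigma\mu^Z_\sigma(w)\prod_{i\in\sigma}z_i\;=\;
e\cdot z_0\,\prod_{j=1}^{r+1}(z_{2j-1}-z_{2j})\prod_{i=2r+3}^{d+r+1}z_i
\]
for some integer $e>0$. Here we use $r+1\le d$ and $r+1\le c$. This polynomial
vanishes to order exactly $r+1$ at ${\bf 1}$. Its derivative at ${\bf 1}$ with
respect to the variables in $\tau$ is $\sum_{\sigma\supseteq\tau}\mu_\sigma^Z(w)$.
So $\mu^Z$ satisfies (\ref{eq:design}) for $r$ but not for $r+1$. Since $Z$ is
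symmetric, the same holds in every chamber. By (T1) and Lemma \ref{lem:design}, it
remains to find irreducible $X,X'$ with $\trop(X)-\trop(X')=\trop(Z)$.

Write $Z=Z_+-Z_-$ with $Z_\pm$ effective. Replacing repeated components by distinct
torus translates makes $Z_\pm$ reduced and does not change their tropicalizations.
Take their strict transforms in the toric variety $\Pi$ of the braid fan, and keep
the same names. The tropicalization of a $d$-plane lies in the $d$-skeleton of that
fan \cite{AK}, so $Z_\pm$ meet all orbits properly.

Let $A$ be very ample on $\Pi$, and choose $m$ such that both sheaves
$\mathcal I_{Z_\pm}((m-1)A)$ are globally generated. Then the sections of
$\mathcal I_{Z_\pm}(mA)$ embed $\Pi\setminus Z_\pm$. Consider the common zeros of $c$
general sections. By Bertini's theorems, and since $d\geq1$, the part outside $Z_\pm$
is reduced and irreducible of dimension $d$, and it meets all orbits properly. Its
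closure $X_\pm$ also meets all orbits properly, because the added points lie in
$Z_\pm$. The $c$ sections generate the ideal of $Z_\pm$ at a general point of each
component. Therefore
\[
[X_+]+[Z_+]\;=\;(mA)^c\;=\;[X_-]+[Z_-].
\]
By (T2), we get $\trop(X_-)-\trop(X_+)=\trop(Z)$. We take $X$ and $X'$ to be the
images of $X_-$ and $X_+$ in $\PP^n$.
\end{proof}

Fink \cite[\S7]{Fink} found two abstract tropical surfaces in $\RR^4$ with the same
Chow polytope. The case $r=1$ of our theorem settles the corresponding question for
irreducible varieties in all dimensions.

\begin{corollary}
The Chow polytope of a curve or a hypersurface determines its tropical variety and
all numbers $D(X,u)$. For $2\le d\le n-2$, there are irreducible $d$-dimensional
varieties $X,X'\subset\PP^n$ with the same Chow polytope such that
$\deg(X_{[u]})\neq\deg(X'_{[u]})$ for some two-parameter distortion $u$.
\end{corollary}

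\begin{proof}
By Lemma \ref{lem:design}, $1$-equivalence means equality of Chow polytopes. The proof
of that lemma shows that a failure of $2$-equivalence is detected when the $u_i$ are
the lattice points of positive multiples of the standard triangle. For such $u$ we
have $\delta=1$.
\end{proof}

\section{Application to Two-View Geometry}\label{sec5}

We now turn to the models in \cite[\S2.3]{KKPS}. These are varieties of
$3\times3$ matrices: $F$ (uncalibrated cameras), $E$ (calibrated cameras), $G$ (a
shared unknown focal length), and $G''$ and its transpose $G'$ (one unknown focal
length). We take their equations and their degrees $3$, $10$, $15$, $9$ from that
article.

Give the first camera the distortion polynomial
$1+\lambda_1\|U_1\|^2+\cdots+\lambda_p\|U_1\|^{2p}$, and give the second camera a
similar polynomial with $q$ further unknowns. In the epipolar constraint, these
multiply the third column and the third row respectively. So $r=p+q$ and $\delta=1$,
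and
\begin{equation}\label{eq:st}
h\;=\;\begin{pmatrix}0&0&s\\0&0&s\\t&t&s+t\end{pmatrix},\qquad
\begin{array}{l}s=\max(0,\eta_1,\ldots,\eta_p),\\[2pt]
t=\max(0,\eta_{p+1},\ldots,\eta_{p+q}).\end{array}
\end{equation}

\begin{theorem}\label{thm:vision}
Put $A_{p,q}=\binom{p+q+4}{p+2}-(p+2)(q+2)-1$. For all $p,q\geq0$,
\begin{align*}
\deg(F_{[u]})&=2A_{p,q}+(p+1)(q+1),\\
\deg(E_{[u]})&=6A_{p,q}+4(p+1)(q+1),\\
\deg(G_{[u]})&=8A_{p,q}+6(p+1)(q+1)+1-pq,\\
\deg(G''_{[u]})&=5A_{p,q}-2A_{p,q-1}+2(p+1)(q+2).
\end{align*}
The degree of $G'_{[u]}$ is given by the last formula with $p$ and $q$ exchanged.
\end{theorem}

\begin{proof}
Let $w$ be the matrix in (\ref{eq:st}), for numbers $s,t>0$. Summing (\ref{eq:psi})
over $k$ gives the formal series
\begin{equation}\label{eq:series}
\sum_k\Psi_k^X(w)=\frac{K_X}{(1-s)^2(1-t)^2(1-s-t)},\qquad
K_X=\sum_\sigma\mu_\sigma(M)\prod_{ij\notin\sigma}(1-w_{ij}).
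\end{equation}
Here $K_X$ is the multidegree of $M$ for the grading $\deg(x_{ij})=1-w_{ij}$. When
${\rm in}_{-w}(I)$ is homogeneous for this grading, it has the same multidegree
\cite[\S8.5]{MiS}.

As functions of $\eta$, the quantities $s$ and $t$ are support functions of unit
simplices in complementary subspaces. So $\MV(s^it^j)$ is $1$ for $(i,j)=(p,q)$, and
it is $0$ otherwise. We also have
\begin{equation}\label{eq:min}
\MV\bigl(\min(s,t)\,s^it^j\bigr)=0\qquad\text{for }i+j=p+q-1 .
\end{equation}
Indeed, $\min(s,t)=s+t-\max(s,t)$, and $\max(s,t)$ is the support function of the
standard simplex in $\RR^{p+q}$. Both $\MV((s+t)s^it^j)$ and $\MV(\max(s,t)s^it^j)$
equal $1$ if $i\le p$ and $j\le q$, and both vanish otherwise. We now compute the
four numerators $K_X$.

For $F$, the determinant is homogeneous of weight $s+t$, so $K_F=3-s-t$.

The ideal of $G$ is generated by the determinant and the quintic in
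\cite[Example 2.3]{KKPS}. That quintic is a sum of two parts, of weights $3s+t$ and
$s+3t$. Neither part vanishes at the singular matrix whose only nonzero entries are
$x_{11}=x_{13}=x_{31}=1$. So for $s\neq t$ the two initial forms are a regular
sequence, and they generate the initial ideal. This gives
$K_G=(3-s-t)(5-s-t-2\min(s,t))$. By (\ref{eq:min}), we may discard the term
$\min(s,t)$.

The variety $G''$ is defined by the maximal minors of the matrix obtained by
appending to $(x_{ij})$ the column
$\bigl(\sum_jx_{2j}x_{3j},\,-\sum_jx_{1j}x_{3j},\,0\bigr)^\top$; see
\cite[\S5]{KKPS}. Deleting the summands with $j=3$ gives minors that lie in
${\rm in}_{-w}(I)$. They generate an ideal of codimension two, because one of them is
the determinant and another is nonzero and free of the third column. By Porteous'
formula, the multidegree of this ideal is the coefficient of $z^2$ in
$(1+z)^2(1+(1-s)z)(1+(2-t)z)/(1+tz)$, which is
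\[
9-4s-8t+2st+2t^2 .
\]
The ideal is unmixed of degree $9=\deg(G'')$. So it equals ${\rm in}_{-w}(I)$, and
this polynomial is $K_{G''}$.

For $E$, change coordinates in the first two rows and in the first two columns so
that the Euclidean form has as its Gram matrix the permutation matrix $Q$ of the
transposition $(12)$. This replaces $E_{[u]}$ by a projectively equivalent variety.
The equations become $\det(x)=0$ and $2xx^*x={\rm trace}(xx^*)x$, where
$x^*=Qx^\top Q$. Their initial forms span the same space as
\begin{gather*}
x_{11}x_{12}x_{2j},\quad x_{21}x_{22}x_{1j}\quad(j=1,2,3),\qquad
x_{11}x_{21}x_{32},\qquad x_{12}x_{22}x_{31},\\
\underline{x_{11}x_{22}x_{33}}-x_{13}x_{22}x_{31}-x_{11}x_{23}x_{32},\qquad
\underline{x_{12}x_{21}x_{33}}-x_{12}x_{23}x_{31}-x_{13}x_{21}x_{32}.
\end{gather*}
Break ties in favor of $x_{33}$, so that the underlined terms lead. The ten leading
monomials generate a radical ideal with ten minimal primes, all of codimension three.
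Four of these primes consist of three variables from the upper left $2\times2$ block.
The other six consist of two such variables together with, respectively,
$x_{13},x_{23},x_{31},x_{32},x_{33},x_{33}$. Since $E$ has codimension three and
degree ten, these are the top-dimensional components of $M$, each with multiplicity
one. Hence $K_E=10-4s-4t$.

By Theorem \ref{thm:main}, each degree is now the coefficient of $s^pt^q$ in
(\ref{eq:series}). With $y=1-s-t$, the numerators for $F,E,G,G''$ are
\[
2+y,\qquad 6+4y,\qquad 8+6y+y^2,\qquad 5-2t+2y(2-t).
\]
Applying the identity
$\frac{st}{(1-s)(1-t)y}=\frac1y-\frac1{(1-s)(1-t)}$ twice shows that $A_{p,q}$ is the
coefficient of $s^pt^q$ in $1/\bigl((1-s)^2(1-t)^2y\bigr)$. The four formulas follow.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(p,q)$ & $F$ & $E$ & $G$ & $G'$ & $G''$\\ \hline
$(1,0)$ & 8 & 26 & 37 & 19 & 23\\
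$(1,1)$ & 24 & 76 & 104 & 56 & 56\\
$(2,2)$ & 115 & 354 & 475 & 245 & 245\\
$(3,3)$ & 468 & 1420 & 1896 & 960 & 960\\ \hline
\end{tabular}
\caption{Some values of the formulas in Theorem \ref{thm:vision}.}
\label{tab:values}
\end{table}

The first three rows of Table \ref{tab:values} reproduce the computations in
\cite[Tables 1--3]{KKPS}, except that Table 3 in the arXiv version lists $245$ for
$G$ and $475$ for $G'$. Those two rows appear to be interchanged. They also assign
quartic generators to $G$ and quintic generators to $G'$.

\end{document}
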